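# Spanning tree covers of size O(log log n), and optimal routing in unit disk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ε > 0, every weighted planar graph has O(log log n) spanning trees such that any two vertices are joined by a (1+ε)-approximate shortest path in one of them. The same holds for graphs excluding a fixed minor and for unit disk graphs. The best previous bounds for planar graphs were O(log² n) trees for stretch 1+ε and O(log n) trees for stretch 3. We also give a (1+ε)-stretch routing scheme for unit disk graphs with labels, tables and headers of O(log n) bits, which is optimal in n.

## 1. Introduction

A *spanning tree cover* of stretch α of a weighted graph G is a set of spanning trees of G such that every pair u, v satisfies $d_T(u,v)\le\alpha\, d_G(u,v)$ in some tree T of the set.

A *routing scheme* gives each vertex a label and a table. A vertex forwards a packet using only its own table, the target's label, and a header that it may rewrite. The stretch is the worst ratio of route length to distance. In the *fixed-port* model, the edges at a vertex have arbitrary O(log n)-bit names. In the *designer-port* model, the scheme numbers them.

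### Previous results

**Routing.** Kaplan, Mulzer, Roditty and Seiferth [KMRS] obtained stretch 1+ε in unit disk graphs of diameter D with tables of $O(\varepsilon^{-5}\log^2n\log^2D)$ bits, and asked for smaller tables. Mulzer and Willert [MW] obtained $O_\varepsilon(\log D\log^3n/\log\log n)$ bits with no header. The known (1+ε)-stretch schemes for planar and minor-free graphs [Tho, AG, ES25] use at least order log² n bits per vertex. The optimal bound O(log n) is known for graphs of bounded doubling dimension [C+25]. Unit disk graphs and planar graphs have unbounded doubling dimension.

**Tree covers.** If the trees need not be subgraphs of G, then stretch 1+ε is possible with $O(\varepsilon^{-3}\log(1/\varepsilon))$ trees in planar graphs [C+23] and $2^{r^{O(r)}/\varepsilon}$ trees in $K_r$-minor-free graphs [C+24]. Three such trees give constant stretch [LPTT]. A packet, however, cannot follow such trees in G.

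For spanning trees of planar and minor-free graphs, the best bounds were O(log n) trees with stretch 3, by Gupta, Kumar and Rastogi [GKR], and $O(\varepsilon^{-1}\log^2n)$ trees with stretch 1+ε, by Elkin and Shabat [ES25]; see also [ES26]. Constantly many spanning trees suffice for doubling graphs [C+25].

### New results

Throughout, n ≥ 4, 0 < ε ≤ 1/2, and r ≥ 3 is fixed. Hidden constants may depend on r. Unit disk graphs have Euclidean edge lengths, and for them we put r = 5. We write Φ for the ratio of the longest to the shortest edge length.

**Theorem 1.** Every connected weighted $K_r$-minor-free graph, and every connected unit disk graph, has a spanning tree cover of stretch 1+ε and size
$$O\big(\varepsilon^{-r}\log(1/\varepsilon)\,(\log\log n+\log(1/\varepsilon))\big).$$

To our knowledge, no o(log n) bound was known for any constant stretch, even in planar graphs.

**Theorem 2.** Connected unit disk graphs have a fixed-port routing scheme of stretch 1+ε whose labels, tables and headers have $O(\varepsilon^{-4}\log^2(1/\varepsilon)\log n)$ bits. Bounded-degree $K_r$-minor-free graphs have such a scheme with $O_\varepsilon(\log(n\Phi))$ bits.

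Labels must be distinct, so Ω(log n) bits are necessary. Like [KMRS], and unlike [MW], this scheme rewrites its header.

**Corollary 3.** $K_r$-minor-free graphs of any degree have a designer-port routing scheme of stretch 1+ε with labels and tables of $O_\varepsilon(\log(n\Phi)\log\log n)$ bits. Its header is written once, by the source. They also have a (1+ε)-approximate path-reporting distance oracle with $O_\varepsilon(n\log\log n)$ words and query time $O_\varepsilon(\log\log n)$ plus the output size.

**Corollary 4.** If the trees need not be subgraphs, $O(\varepsilon^{1-r}\log(1/\varepsilon))$ trees suffice in Theorem 1. This replaces the exponential dependence on 1/ε in [C+24] by a polynomial one.

### Method

At a single distance scale, constantly many forests of shortest-path trees serve all pairs. The difficulty is to put many scales into one spanning tree. As in [B+, AN, C+25], we recurse on nested clusters and let each cluster preserve exactly one path from higher scales, its *highway*. Three obstacles arise.

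1. A shortest-path tree may branch everywhere, but each subcluster carries only one highway. Section 3 arranges that a route changes highways only O(log² n) times. Scales that differ by a polylogarithmic factor can then share a tree, which explains the factor log log n.
2. To nest connected clusters, we need clusters of the same scale to be far apart. Section 4 achieves this with a polylogarithmic loss in distance and only a constant loss in the number of forests.
3. Different trees inherit different highways, and the cluster has no control over them. Section 5 shows that constantly many trees serve all pairs of the cluster regardless.

## 2. Preliminaries

Graphs are finite and connected, with positive edge lengths. We write d for distance in G, $d_X$ for distance in G[X], and B(v,a) for a closed ball in G. The *diameter* of a vertex set X always means the diameter of G[X]. The length of a walk W is |W|. Logarithms are binary.

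We use three known facts.

- **(F1)** [C+24, Theorem 1.2] There is h = h(r) such that, for every a > 0, every $K_r$-minor-free graph has a partition into sets of diameter at most a with the following property. If d(u,v) ≤ a, then the parts of u and v are within h hops in the quotient graph.
- **(F2)** [Mad, H+] A simple $K_r$-minor-free graph on m vertices has O(m) edges. Its vertices can be ordered so that, for each v, at most w = w(r) vertices z are the least vertex of some v–z path with at most two edges.
- **(F3)** [LCW] Every unit disk graph G has a planar spanning subgraph G′ with $d_{G'}\le3d_G$.

## 3. Descending along few disjoint paths

The following lemma is a path version of the cluster aggregation theorem of Busch et al. [B+]. Its proof uses Luby's sampling idea [Lub].

**Lemma 5.** There is an integer J = O(log² n), J ≥ 1, with the following property. Let U ⊆ V be partitioned into *atoms* of diameter at most σ, and let R be a nonempty union of atoms. Let f: U → ℝ be 1-Lipschitz along the edges of G[U]. Suppose every a ∈ U∖R has a neighbor b ∈ U with f(b) = f(a) − |ab|.

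Then there are paths $Q_1,\dots,Q_m$ in G[U∖R] and edges $e_1,\dots,e_m$ such that:

(a) Each $Q_i$ is a shortest path of G[U], and each atom outside R meets exactly one $Q_i$. Let $U_i$ be the union of the atoms meeting $Q_i$.

(b) The edge $e_i$ joins the last vertex of $Q_i$ to $R\cup U_1\cup\dots\cup U_{i-1}$.

(c) From every v ∈ U one reaches some y ∈ R in at most J *steps*. A step moves inside the current atom to its path $Q_i$, and then follows the rest of $Q_i$ and $e_i$. Excluding the moves inside atoms, the total length is at most f(v) − f(y) + Jσ.

*Proof.* For each atom outside R, fix a path that starts in it and follows the given descending edges until it reaches R. Since f drops by the length of each edge, this is a shortest path of G[U].

We work in rounds. Initially the atoms in R are *owned*. The *stub* of an unowned atom is the longest initial segment of its path that avoids owned atoms. Two paths *conflict* if they meet a common atom. A round selects pairwise non-conflicting stubs as new paths $Q_i$, takes the next edge of each as $e_i$, and declares the atoms they meet to be owned.

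Each $e_i$ ends in an atom owned in an earlier round, and a move inside an atom raises f by at most σ. So (a)–(c) follow once all atoms are owned, with J the number of rounds.

The *degree* of an unowned atom is the number of unowned atoms, including itself, whose stubs conflict with its stub. Degrees never increase. Suppose all degrees are at most D, where D ≥ 1. Call an atom *heavy* if its degree exceeds D/2. Sample each stub independently with probability 1/(4D), and select the sampled stubs that conflict with no other sampled stub.

For a heavy atom, consider the shortest initial segment of its stub that conflicts with more than D/2 stubs. Let Z be the set of these stubs, so D/2 < |Z| ≤ D. A given member of Z is selected, and is the only sampled member of Z, with probability at least
$$\frac1{4D}\Big(1-\frac{2D}{4D}\Big)=\frac1{8D}.$$
Hence some member of Z is selected with probability at least 1/16. In that event the atom becomes owned, or its stub becomes a proper initial part of that segment. Either way it is no longer heavy.

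Some outcome therefore removes a sixteenth of the heavy atoms. So O(log n) rounds halve D. Starting from D = n, after O(log² n) rounds we have D < 1, and all atoms are owned. ∎

## 4. Separated hub systems

Fix 0 < η ≤ 1/5. For a scale ℓ > 0, always write **δ = ηℓ**. A vertex y is *deep* in X if B(y,δ) ⊆ X.

**Proposition 6.** There are β = O(1), β ≥ 1, and $\lambda=(\log n)^{O(1)}$ such that the following holds for every graph in Theorem 1 and every ℓ. There is a family of sets X, each with a *hub* x ∈ X and one of $M=O(\eta^{1-r})$ colors, satisfying:

- **(H1)** $d_X(x,v)\le\beta\ell$ for all v ∈ X.
- **(H2)** Distinct members of the same color are at distance greater than δ/λ.
- **(H3)** For every path γ of length at most ℓ, there is a member X in which all vertices of γ are deep and $d_X(x,\gamma)\le\beta\delta$.

We first construct small atoms such that every small ball meets few of them. We then build the sets X out of these atoms.

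### 4.1 Sparse atoms

**Lemma 7.** For every s > 0, a $K_r$-minor-free graph has a partition into sets of diameter at most $s(\log n)^{O(1)}$ such that each ball of radius 2s meets at most τ = O(1) parts.

*Proof.* We first claim that an unweighted $K_r$-minor-free graph on at most n vertices has a partition into sets of diameter at most 2 log n such that every closed neighborhood meets at most 2w parts.

Take the order from (F2), and let p(u) be the least vertex of the closed neighborhood N[u]. The edges from u to p(u) ≠ u form a rooted forest. At each vertex with children, delete the edge to one child with a largest subtree. Along every remaining edge the subtree size at least halves, so the components have depth at most log n. These components are the parts.

If u ∈ N[v], then p(u) is the least of v, u, p(u). So p(u) takes at most w values as u ranges over N[v]. Each such u either lies in the part of p(u) or is the one child cut off from p(u). This proves the claim.

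Now delete all edges longer than 2s, which preserves the balls of radius 2s, and treat each component separately. Let $\mathcal P_0$ come from (F1) with a = 2s. Obtain $\mathcal P_{i+1}$ by applying the claim to the quotient by $\mathcal P_i$. The parts of $\mathcal P_h$ have diameter at most $s\cdot O(\log n)^h$.

By induction on i, the union of the $\mathcal P_0$-parts within i hops of a given part meets at most $(2w)^i$ parts of $\mathcal P_i$. By (F1), we may take $\mathcal P_h$ and $\tau=(2w)^h$. ∎

### 4.2 Hubs that respect atoms

The next construction adapts the buffered cop decomposition of [C+24] so that it never splits an atom. The counting follows the ideas of [G+, Fil, BP].

**Lemma 8.** Let a $K_r$-minor-free graph be partitioned into atoms of diameter at most σ ≤ δ/(2J+1), and let Λ ≥ δ. There is a family of sets X with hubs x, colored with $O((\Lambda/\delta)^{r-1})$ colors, such that:

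- each X is a union of atoms, and $d_X(x,v)=O(\Lambda)$ for all v ∈ X;
- members of the same color are disjoint;
- every set Z of diameter at most Λ lies in some X with $d_X(x,Z)=O(\delta)$.

*Proof.* **Construction.** We recursively assign atoms to connected sets called *supernodes*. A call receives a component C of the unassigned vertices and a list 𝓛 of pairwise adjacent supernodes, which includes all supernodes adjacent to C. The first call is (V, ∅). A call performs one of the following operations, and then recurses on each component of what remains of C, with its own copy of the updated list.

*Retire*, if some S ∈ 𝓛 is not adjacent to C. Let R be the union of the members of 𝓛 younger than S. Let U′ be the union of the atoms of C that contain a vertex within distance δ of R in G[C∪R]. If U′ is nonempty, apply Lemma 5 with U = R∪U′ and $f=d_U(\cdot,R)$. In order, add each $U_i$ to the supernode in which $e_i$ ends. Remove S from the list.

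*Create*, otherwise. Pick z ∈ C. For each member of 𝓛, take a shortest path in G[C] from z to a neighbor of that member. These paths form the *skeleton* of a new supernode S; if 𝓛 is empty, the skeleton is z alone. Initially S consists of the atoms meeting its skeleton. Call the members of 𝓛 the *parents* of S, and append S to the list.

A supernode and its parents form a clique minor, so it has at most r−2 parents. Of two supernodes on a common list, the older is a parent of the younger.

**Radius.** In a retirement, f ≤ δ+σ. By Lemma 5(c), each newly assigned vertex is therefore within δ+σ+2Jσ ≤ 2δ, inside its supernode, of a previously assigned vertex adjacent to C. That vertex was assigned in an ancestor call. Along one branch of the recursion, S grows only when one of its parents is retired, so at most r−2 times. Hence every vertex of S is within 2rδ of the skeleton in G[S].

**Domains.** From now on, supernodes denote their final vertex sets. Let dom(S) be the union of S and all supernodes created below the call that created S. It lies in the component $C_S$ of that call. Any two domains are nested or disjoint. We need two facts.

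*(i) Every edge leaving dom(S) ends in a parent of S.* If the endpoint is outside $C_S$, it lies in a supernode adjacent to $C_S$. If it is inside $C_S$, it was added later to a supernode already on the list when S was created.

*(ii) If S′ ≠ S and a path of length at most δ in G[dom(S)] joins S′ to S, then S is a parent of S′.* Otherwise S was retired in a call (C, 𝓛) above the creation of S′. Then S′ ⊆ C∖U′ and S ∩ C = ∅. The first vertex of the path outside C lies in a member of 𝓛 other than S. This member lies in dom(S), so it is younger than S. Thus the path starts in U′, a contradiction.

**Few supernodes are reachable.** Suppose a path of length at most L in G[dom(S)] runs from S′ to S. Put $S_0=S'$, and let $z_0$ be the first vertex of the path. While $S_j\ne S$, let $z_{j+1}$ be the first vertex outside $\mathrm{dom}(S_j)$, and let $S_{j+1}$ contain it.

By (i), $S_{j+1}$ is a parent of $S_j$. By (ii), $S_k$ is a parent of $S_j$ whenever j < k and $z_j,z_k$ are within δ along the path. Cutting the path into intervals of length δ shows that S is reached from S′ in at most 2(L/δ+1) parent steps.

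Suppose every node has at most b parents, and of any two parents the older is a parent of the younger. Then at most $\binom{k+b}{b}$ nodes are reachable from a node S′ within k steps. This is clear if k = 0 or S′ has no parent. Otherwise let A be the oldest parent of S′.

- Every reachable node younger than A has A as a parent, by induction along the steps. Among themselves, these nodes therefore have at most b−1 parents each.
- Every other node reached within k steps is reached from A within k−1 steps. Indeed, a step that leaves the first group lands on A or on a parent of A, and the latter cannot happen on the first step.

Induction and Pascal's identity give the bound. So for each S′ there are $O((L/\delta+1)^{r-2})$ possible S.

**The sets.** On each skeleton path of S, choose as hubs a maximal set of vertices that are pairwise more than δ apart along the path. Every vertex of S is within (2r+1)δ of a hub in G[S]. Put Λ′ = Λ+(2r+1)δ. For a hub x of S, let X be the union of the atoms meeting the ball of radius Λ′ around x in G[dom(S)].

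Given Z, let S be the oldest supernode meeting it. By (i), Z ⊆ dom(S). A hub of S near a vertex of Z ∩ S gives the required X.

Color the sets greedily, from the oldest supernode to the youngest. Suppose the set of a hub x′ of S′ meets the earlier set of a hub x of S. Then S′ ⊆ dom(S), and x, x′ are within L = 2(Λ′+σ) in G[dom(S)]. There are $O((\Lambda/\delta)^{r-2})$ choices of S. For each there are O(Λ/δ) choices of x, because skeleton paths are shortest paths in G[dom(S)]. This bounds the number of colors. ∎

### 4.3 Proof of Proposition 6

First suppose G is a unit disk graph and δ < 1. Take as hubs a maximal set of sites at pairwise Euclidean distance greater than δ, and put X = B(x,3ℓ). Every site is within graph distance δ of a hub, which gives (H3). With $O(\eta^{-2})$ colors, we can give different colors to hubs within Euclidean distance 7ℓ, which gives (H2).

In the remaining cases, let G′ = G if G is minor-free, and let G′ come from (F3) if G is a unit disk graph. Apply Lemma 7 to G′ with $s=\delta/(\log n)^{O(1)}$ small enough for Lemma 8. Then apply Lemma 8 to G′ with Λ = 9ℓ. This gives (H1).

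For (H3), let Z be the union of the G′-balls of radius 3δ around the vertices of γ. It contains the G-balls of radius δ around them. The ends of each edge e of γ are joined in G′[Z] by a path of length at most 3|e|; in the unit disk case this uses |e| ≤ 1 ≤ δ. So Z has diameter at most 9ℓ in G′, and every vertex of Z is within 3δ of γ inside Z. Lemma 8 now gives (H3).

It remains to separate each color class. Call two of its sets *near* if their G′-distance is at most s. Consider any m sets of the class, with e near pairs, and fix a shortest connecting path for each pair. The sets are disjoint unions of atoms, so at most τ of them are within distance s of any one connecting path.

Keep each set independently with probability 1/τ. Keep a near pair if its two sets are the only kept sets within distance s of its path. This has probability at least 1/(3τ²). The paths of kept pairs are disjoint, and their interiors avoid all kept sets. So the kept sets and pairs form a minor of G′. Taking expectations in (F2) gives e/(3τ²) = O(m/τ), that is, e = O(m).

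Thus the nearness graph is O(1)-degenerate. We can split each class into O(1) classes with no near pairs. Their sets are at G-distance greater than s/3, which is (H2). ∎

## 5. Proof of Theorem 1

### 5.1 Nested clusters

The *scales* are the powers of two ℓ for which some distance lies in (ℓ/2, ℓ]. Fix a family from Proposition 6 at each scale. Let $K=2^\kappa$ be the least power of two for which **σ = 4βℓ/K** satisfies
$$\sigma\le\delta/\lambda,\qquad 11(J+1)\sigma\le\delta.\tag{1}$$
Then κ = O(log log n + log(1/η)).

Fix a color and a residue of log ℓ modulo κ. Start with the single vertices as clusters, and process the scales of this residue in increasing order. Each set X of the chosen color creates a cluster C with the same hub and scale. This cluster is the union of the currently maximal clusters that meet X, and these are its *children*.

By induction, a cluster of scale ℓ has diameter at most 4βℓ. Indeed, the earlier clusters have diameter at most σ. By (H2), none of them meets two sets X. By (H1), every vertex of C is within βℓ+σ ≤ 2βℓ of the hub in G[C].

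This gives Mκ hierarchies. We turn each into $N=O(\eta^{-1}\log(1/\eta))$ spanning trees.

### 5.2 Extending arbitrary highways

A *highway* for C is a simple path π in G that meets C and satisfies $d_\pi(a,b)\le d_C(a,b)$ for all a, b ∈ π ∩ C. It may leave C and return. A highway is a shortest path of G[C] ∪ π, and it is also a highway for every child that it meets.

**Lemma 9.** Let C be a cluster of scale ℓ with hub x, and let $\pi_1,\dots,\pi_N$ be any highways for C. Each $\pi_j$ can be extended, by edges of G[C], to a tree $T_j$ on $V(\pi_j)\cup C$, so that:

(A) $d_{T_j}(u,v)\le40\beta\ell$ for all j and all u, v ∈ C.

(B) Let γ be a shortest u–v path of G with |γ| ≤ ℓ. If all its vertices are deep in C and $d_C(x,\gamma)\le\beta\delta$, then $d_{T_j}(u,v)\le d(u,v)+O(\delta)$ for some j.

*Proof.* We use induction on the hierarchy. For each j we give every child a highway, and then apply the lemma to each child with its N highways. A singleton child needs no edges. By (A), any two vertices of a child will be within 10σ in every tree.

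Let $H_j$ be the union of the children meeting $\pi_j$, and let $d_j$ denote distance in $G[C]\cup\pi_j$. As *portals* of $\pi_j$, choose a maximal subset of $\pi_j\cap C$ whose vertices are pairwise more than δ/4 apart along $\pi_j$. There are at most q = O(1/η) portals. For each $y\in H_j$, fix a portal $p_j(y)$ with
$$d_j(y,p_j(y))\le\sigma+\delta/4\le\delta/2.$$

**Step 1: the options for one tree.** We describe at most q+1 ways to build $T_j$. Each uses Lemma 5 with the children as atoms. Children in $H_j$ receive the highway $\pi_j$, and children meeting a path $Q_i$ receive $Q_i$.

The recursive trees of children with a common highway overlap exactly in that highway, so their union is a tree. The unions for different highways are disjoint. Each edge $e_i$ attaches one such union to an earlier one, so no cycle arises. In the resulting forest, Lemma 5(c) gives a walk from v to y of length at most
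$$f(v)-f(y)+11J\sigma.\tag{2}$$

*Portal option p.* Apply Lemma 5 with U = C, $R=H_j$ and $f=d_j(\cdot,p)$. From $y\in H_j$, we can move inside its child to $\pi_j$ and follow $\pi_j$ to p, at cost at most f(y)+11σ. By (1) and (2),
$$d_{T_j}(v,p)\le d_j(v,p)+\delta\qquad(v\in C).$$
This implies (A). It also implies the following.

(∗) If a u–v walk W in G[C] has a vertex within $d_C$-distance b of $y\in H_j$, then the option $p_j(y)$ gives $d_{T_j}(u,v)\le|W|+2b+3\delta$.

*Hub option*, available if $x\notin H_j$. Let A be the union of the children meeting the ball of radius 2βℓ around x in $G[C\setminus H_j]$. Give the child containing x the one-vertex highway x. Apply Lemma 5 with U = A, with R equal to that child, and with $f=d_A(\cdot,x)$. As before,
$$d_{T_j}(v,x)\le d_A(v,x)+\delta\qquad(v\in A).\tag{3}$$
Apply Lemma 5 again, with U = C, $R=H_j\cup A$ and $f=d_C(\cdot,R)$. We now have two trees, one containing $H_j$ and one containing A. Join them by an edge of a shortest path from x to $H_j$ in G[C].

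This edge has length at most 4βℓ. Tree distances are at most 5βℓ within $H_j$ and at most 6βℓ within A. Every other vertex of C is within 5βℓ of one of these sets in its own tree. So all tree distances in C are at most (15+4+16)βℓ, which proves (A).

**Step 2: an easy case.** Suppose $d_C(x,y)\le\beta\delta$ for some j and some $y\in H_j$. Every path γ in (B) comes within 2βδ of y in G[C]. So by (∗), the option $p_j(y)$ serves all of them. Choose any portal options for the other trees.

From now on, assume that the $d_C$-ball of radius βδ around x avoids every $H_j$.

**Step 3: reducing to few types of routes.** A *half-route* is a shortest path P of G with |P| ≤ ℓ, whose vertices are deep in C and whose last vertex z has $d_C(z,x)\le\beta\delta$. Its *extension* is a shortest z–x path in G[C]. Extensions avoid every $H_j$. Each γ in (B) splits into two half-routes, starting at u and at v, of total length d(u,v).

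We assign to each half-route P a *type*, and a walk W(P) in G[C] from its first vertex to x. If P avoids every $H_j$, its type is *free*, and W(P) is P followed by its extension.

Otherwise, let y be the first vertex of P in $\bigcup_jH_j$, and choose j with $y\in H_j$. The type of P is $\theta=(j,p_j(y))$. For each such type, fix one representative half-route. Let $y_\theta$ be its first vertex in $\bigcup_jH_j$. Let $\Gamma_\theta$ be the part of the representative from $y_\theta$ onward, followed by its extension. Define W(P) to follow P up to y, then a shortest path of G to $y_\theta$, and then $\Gamma_\theta$.

The vertices y and $y_\theta$ have the same portal, so $d(y,y_\theta)\le\delta$. Since $y_\theta$ is deep, the connecting path lies in C. Moreover,
$$|\Gamma_\theta|\le d(y_\theta,x)+2\beta\delta\le d(y,z)+(3\beta+1)\delta.$$
Thus, for every half-route,
$$|W(P)|\le|P|+(3\beta+2)\delta\le2\beta\ell.\tag{4}$$

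There are at most Nq+1 types. Say that θ *touches* j if $\Gamma_\theta$ has a vertex within $d_C$-distance δ of $H_j$. The free type touches no j.

If θ does not touch j, then W(P) avoids $H_j$ for every P of type θ. This is clear for the free type. For other types, the vertices before y avoid all the highway children, and the rest of W(P) stays within $d_C$-distance δ of $\Gamma_\theta$.

**Step 4: choosing the options.** Fix two types and an index j. We claim that a single option for $T_j$ serves *every* γ whose half-routes P, P′ have these types.

If one of the types touches j, fix a vertex $y\in H_j$ that witnesses this. Applying (∗) to the walk formed by W(P) and W(P′), and using (4), shows that the option $p_j(y)$ works. If neither type touches j, both walks avoid $H_j$, and by (4) they lie in A. Then (3) shows that the hub option works. In both cases the additive error is at most (6β+9)δ.

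Choose the option of each tree uniformly and independently. The probability that some pair of types is served by no tree is at most
$$(Nq+1)^2e^{-N/(q+1)}.$$
This is less than 1 for a suitable N = O(q log q). The good choice depends only on C, its children and the given highways, so it can be made before recursing. ∎

Apply Lemma 9 to each maximal cluster of a hierarchy, using one-vertex highways. For each j, extend the union of the j-th trees to a spanning tree of G. This tree contains the j-th tree built for every cluster of the hierarchy.

Given u ≠ v, take the scale with ℓ/2 < d(u,v) ≤ ℓ. Apply (H3) to a shortest u–v path. The resulting set X is contained in its cluster, so (B) applies. It gives a tree with error O(ηℓ) = O(η)·d(u,v). Take η to be a small constant multiple of ε. The number of trees is MκN, which proves Theorem 1. ∎

### 5.3 Proof of Corollary 3

Let $k=O_\varepsilon(\log\log n)$ be the number of trees. The oracle stores parents, depths and a lowest-common-ancestor structure for each tree, and reports the best tree path.

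For routing, we use the fact that unweighted m-vertex trees have (1+ε)-approximate distance labels of O(log(1/ε) log m) bits [FGNW]. Round the edge lengths up to multiples of ε times the shortest length, and subdivide, so that m = O(nΦ/ε). With these labels for all k trees, the source finds a tree of stretch 1+O(ε) and writes its index in the header.

Inside that tree we use the scheme of [TZ], adapted so that all trees share one port numbering. Root each tree, and rank the children of each vertex by decreasing subtree size. Number the edges at a vertex in order of their least rank, as child edges, over all trees. An edge of rank i then has port number at most ki.

For each tree, a vertex stores:

- its depth-first interval and that of its largest child;
- the ports to its parent and to its k largest children;
- the number of edges of rank at least 2 on its root path.

A label contains the depth-first number and one entry for each edge of rank i ≥ 2 on the root path. The entry is i if i ≤ k. Otherwise it is the port number, which is at most i². The intervals tell a vertex whether to move up, to its largest child, or to another child. In the last case, its stored count identifies the entry to read.

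The ranks on a root path have product at most n. So each tree costs $O_\varepsilon(\log n)$ further bits. Rescaling ε finishes the proof. ∎

## 6. Routing with O(log n) bits

To remove the factor log log n, we keep the scales separate and spend only a constant amortized number of bits on each.

### 6.1 Coarse hierarchies and Corollary 4

Let X° be the set of deep vertices of X. Sets X of the same scale and color are disjoint, so their sets X° are at distance greater than δ.

Repeat the construction of Section 5.1 with the nonempty sets X° in place of the sets X. In place of K, use the least power of two $K_0=2^{\kappa_0}\ge16\beta/\eta$. The resulting *coarse clusters* need not be connected. By induction, each lies within G-distance 2βℓ of its hub, and any two vertices of a child are within G-distance δ/4. So the construction is well defined, and the cluster C made from X satisfies
$$X^\circ\subseteq C,\qquad d(v,X^\circ)\le\delta/4\ \text{ for all }v\in C.\tag{5}$$
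There are $M\kappa_0$ coarse hierarchies.

*Proof of Corollary 4.* Make one tree for each coarse hierarchy, with the clusters as nodes. A singleton is its own hub. Join each cluster to its children, and connect the maximal clusters by any tree. Give each edge the G-distance between the two hubs as its length. By the triangle inequality, no distance shrinks.

The tree distance from v to a cluster of scale ℓ and hub x that contains v is at most
$$d(v,x)+4\beta\ell\sum_{i\ge1}K_0^{-i}\le d(v,x)+\delta.$$
Now apply (H3) and (5). ∎

### 6.2 Descending a tree with one extra bit per vertex

**Lemma 10.** Consider a rooted tree with at most n vertices, degree at most Δ (Δ ≥ 2), and nonnegative integer vertex weights ω of total W ≤ n. We can store O(log Δ) bits at each vertex so that the following holds. Each y with ω(y) > 0 has an address of
$$O\big(\log\Delta\cdot(1+\log(W/\omega(y)))\big)$$
bits, with which a packet having O(log n) bits of working memory follows the tree path from the root to y. Edges are named by local indices in {1, …, Δ}.

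*Proof.* Each vertex stores its parent edge, the edge to a child of largest subtree weight, and one *mark* bit. The stored child edges form the heavy paths.

Number the vertices of a heavy path 1, 2, … from the top. Let W′ be the subtree weight of its top vertex. Let $\omega_k$ be the weight of vertex k together with its light subtrees. If $\omega_k>0$, give position k the *class* $c=\lceil\log(W'/\omega_k)\rceil$. At most $2^c$ positions have class c.

Call a position a *c-post* if it is an odd multiple of $2^c$. Each position is a c-post for exactly one c. For each position $k\ge2^c$ of class c, mark the last c-post at or before k. At most $2^c$ of the c-posts are marked.

Describe a position k by three numbers: its class c, the number m of marked c-posts up to k, and its offset from the last of them (from position 0 if m = 0). Since $m\le2^c$ and the offset is less than $2^{c+1}$, this takes O(c+1) bits. A packet that counts positions and marked c-posts recognizes k on arrival.

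For each heavy path on the way to y, the address lists the last position used and the light edge taken there, if any. There are at most log(W/ω(y)) light edges. The terms $\log(W'/\omega_k)$ sum to at most log(W/ω(y)), because each $\omega_k$ is at least the next W′, and the last is at least ω(y). ∎

### 6.3 Graphs of small degree

Let G be a graph as in Theorem 1, with degree at most Δ. If G is minor-free, use all L = O(log(nΦ)) scales. If G is a unit disk graph, use only the L = O(log n) scales ℓ ≥ 1, and build the coarse hierarchies from these.

**Lemma 11.** G has a fixed-port routing scheme of stretch 1+ε whose labels, tables and headers have
$$O\big(\varepsilon^{1-r}\log(1/\varepsilon)\log\Delta\cdot(L+\log n)+\Delta\log n\big)$$
bits.

*Proof.* Let η be a small constant multiple of ε.

**Landmarks.** At each scale, scan the balls B(y,δ/4) by decreasing cardinality, and keep each ball that is disjoint from those already kept. Give the center of a kept ball the weight ω(y) = |B(y,δ/4)|, and give all other vertices weight 0. Every vertex t then has a *landmark* $t_\ell$ with
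$$d(t,t_\ell)\le\delta/2,\qquad\omega(t_\ell)\ge|B(t,\delta/4)|.$$
For each set X of this scale, apply Lemma 10 with these weights to a shortest-path tree of G[X] rooted at the hub.

**Tables.** A vertex stores its own label, the names and ports of its neighbors, and its O(log Δ) bits for each of the at most ML trees containing it.

**Labels.** Besides the name of t, the label of t has two parts.

The first part identifies the coarse clusters containing t. In a coarse hierarchy, the maximal clusters after each scale form nested partitions; put {V} on top. List, from the top down, the rank by size of t's part among the parts inside the same part one level higher. The ranks have product at most n. Add one bit per level saying whether t's part is a cluster created at that scale.

Over all hierarchies, this takes $O(M(\kappa_0\log n+L))$ bits. By comparing prefixes of two labels, one finds the scale and color of every coarse cluster containing both vertices.

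The second part has an entry for each coarse cluster containing t. Let the cluster come from X, with hub x and scale ℓ. By (5), both t and $t_\ell$ lie in X. The entry contains $\lceil d_X(x,t)/\delta\rceil$, which takes O(log(1/η)) bits, and the address of $t_\ell$ in the tree of X.

The kept balls centered in X are disjoint and lie in B(t,3βℓ). So this address has
$$O\Big(\log\Delta\cdot\Big(1+\log\frac{|B(t,3\beta\ell)|}{|B(t,\eta\ell/4)|}\Big)\Big)$$
bits. The two radii differ by a factor O(1/η). Hence, summed over all powers of two ℓ, the logarithms telescope to O(log(1/η) log n). Summing over the M colors gives the stated size.

**Routing.** Suppose the packet is at u ≠ t. If G is a unit disk graph and t is a neighbor of u, deliver it directly. Otherwise, among the coarse clusters containing both u and t, choose one that minimizes
$$E=\delta\big(\lceil d_X(x,u)/\delta\rceil+\lceil d_X(x,t)/\delta\rceil+2\big).$$
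Send the packet up the tree of X to x, then down to $t_\ell$, and start again from $t_\ell$. The header holds the scale, the color, the direction, and the working memory of Lemma 10.

We prove stretch 1+ε by induction on d(u,t). By (H3) and (5), the minimum satisfies
$$E\le(1+O(\eta))\,d(u,t)\le(1+\varepsilon)\,d(u,t).$$
Since E ≥ 2δ, the chosen scale has δ ≤ d(u,t). Thus $d(t_\ell,t)\le\delta/2<d(u,t)$. By induction, the route from $t_\ell$ to t has length at most δ.

A shortest path from t to $t_\ell$ lies in X by (5), so $d_X(x,t_\ell)\le d_X(x,t)+\delta/2$. The whole route therefore has length at most
$$d_X(u,x)+d_X(x,t)+3\delta/2\le E.\qquad∎$$

### 6.4 Proof of Theorem 2

Lemma 11 proves the statement about bounded-degree minor-free graphs. Now let G be any connected unit disk graph. Each label records the site's cell in a grid of side 1/4. By connectivity, this takes O(log n) bits. The source u compares its cell with that of the target t, and records in the header which of two cases applies.

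**The cells do not touch.** Then |ut| ≥ 1/4. We use the density reduction of [KMRS, Section 5.4], which is based on [GZ]. For small ε₁ > 0, it gives sets $Z_0\subseteq Z\subseteq V$ such that:

- every site is within distance ε₁ of a site of $Z_0$;
- G[Z] has degree $O(\varepsilon_1^{-3})$;
- $d_Z(a,b)\le(1+12\varepsilon_1)\,d(a,b)+12\varepsilon_1$ for all $a,b\in Z_0$.

Apply Lemma 11 to the connected unit disk graph G[Z], with parameter ε₁. This takes $O(\varepsilon_1^{-4}\log^2(1/\varepsilon_1)\log n)$ bits.

Let u′ and t′ be the sites of $Z_0$ closest to u and t. The table of u contains the port to u′. The label of t contains the label of t′ and the port from t′ to t. Route from u to u′, then inside G[Z] to t′, and then to t. The length is at most (1+O(ε₁))·d(u,t)+O(ε₁). Since d(u,t) ≥ 1/4, this is at most (1+ε)·d(u,t) when ε₁ is a small constant multiple of ε.

**The cells touch or coincide.** Then |ut| < 1, and we use Yao's cones [Yao]. Fix k = Θ(1/ε) equally spaced line directions, none parallel to a line through two sites. They divide the plane around each site into cones of angle φ = π/k.

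For each direction, a label records the site's rank in the perpendicular order. Comparing ranks tells the current site v which of its cones contains t. For each cone, v stores the port to the nearest site in that cone, provided this site is a neighbor. All of this takes $O(\varepsilon^{-1}\log n)$ bits.

Forward the packet to the nearest site v′ in the cone containing t. Since |vv′| ≤ |vt| < 1, this site is a neighbor. Rotating v′ about v onto the segment vt moves it by at most φ|vv′|, so
$$|v't|\le|vt|-(1-\varphi)\,|vv'|.$$
The distance to t strictly decreases, so the packet arrives. Its route has length at most |ut|/(1−φ) ≤ (1+ε)·d(u,t). ∎

## 7. What remains open

We do not know whether the factor log log n is necessary in Theorem 1 or Corollary 3. We also do not know whether O(log n) bits suffice in unit disk graphs without a rewritable header.
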